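\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\nn}{{\mathbb N}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\cq}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Weak Hardy-Type Spaces Associated with Ball Quasi-Banach Function Spaces: Necessary and Sufficient Conditions for Decompositions and for Boundedness of Calder\'on--Zygmund Operators}
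\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be an arbitrary ball quasi-Banach function space on $\rn$ and $WH_X$ the associated weak Hardy space. We attach to $X$ two geometric indices $s_X$ and $q_X$ and prove that $WH_X$ is characterized by $(X,q,d)$-atoms if and only if $n+d+1>s_X$ and either $q=\infty$ or $q>q_X$. No maximal inequality, convexity or concavity is assumed. We also give necessary and sufficient conditions for the radial maximal function and molecular characterizations and, under two standard assumptions, for the boundedness from $H_X$ to $WH_X$ of Calder\'on--Zygmund operators of a given non-integer order. For mixed-norm Lebesgue spaces we compute the resulting ranges exactly, endpoints included.
\end{abstract}

\tableofcontents

\section{Introduction}

The real-variable theory of the Hardy spaces $H^p(\rn)$ rests on the maximal function characterizations of Fefferman and Stein \cite{FS72} and on the atomic decomposition of Coifman \cite{Co} and Latter \cite{La}. Atomic decompositions of weak Hardy spaces were found by Fefferman and Soria \cite{FSo} and by Liu \cite{Liu}, who used them to treat Calder\'on--Zygmund operators at the critical exponent. Sawano et al.\ \cite{SHYY} replaced $L^p$ by a ball quasi-Banach function space $X$ and developed the theory of the Hardy space $H_X$.

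The weak space $WH_X$ was introduced by Zhang, Wang, Yang and Yuan \cite{Z}. Their central result \cite[Theorems 4.2 and 4.7]{Z} characterizes it by atoms. It assumes a vector-valued inequality for the Hardy--Littlewood maximal operator $\cm$ on convexifications of $X$, bounds for $\cm$ on a weak space and on an associate space, and convexity and concavity of $X$. Sun, Yang and Yuan \cite{SYY}, working on spaces of homogeneous type, weakened these assumptions and admitted $L^1$-atoms. They kept the vector-valued inequality and the condition on the associate space. Recently Lerner \cite{Le} and Sawano, Izuki and Noi \cite{SIN} showed that some hypotheses of this kind imply others. In all these results $\cm$ is bounded on some convexification of $X$, and we know of no converse to the decomposition theorems for general $X$.

In this article we determine exactly when the characterizations hold. We call $X$ \emph{doubling} if $\|\one_{\bigcup 2B_j}\|_X\ls\|\one_{\bigcup B_j}\|_X$ for all families of balls. We define indices $s_X$, $q_X$ and $e_X$ in Definition \ref{d:ind}. The first is finite precisely when $X$ is doubling. Our main result, Theorem \ref{t:at}, states that for every $X$, every $q\in[1,\infty]$ and every $d\in\zz_+$,
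$$
WH_X\text{ is characterized by $(X,q,d)$-atoms}
\iff
\begin{cases}n+d+1>s_X,\text{ and}\\ q=\infty\text{ or }q>q_X.\end{cases}
$$
It covers spaces with no convexification on which $\cm$ is bounded. It is also new for familiar spaces. For the mixed-norm space $L^{\vec p}$ we find
$$
s_X=\sum_{k=1}^n\frac1{\min\{1,p_1,\ldots,p_k\}}.
$$
For $\vec p=(1,\ldots,1,p)$ with $p<1$, the exact moment condition is therefore $d\ge\lfloor 1/p-1\rfloor$. The condition used in \cite{Z}, and for the strong spaces in \cite{HLYY}, is $d\ge\lfloor n(1/p-1)\rfloor$.

Several ideas are borrowed. Str\"omberg and Torchinsky \cite{ST} developed weighted Hardy spaces under a doubling condition alone. Our construction of atoms is a variant of those of Calder\'on \cite{Ca} and of Dekel et al.\ \cite{DKKP}. Indices defined by submultiplicative functions were used for $\cm$ on general lattices by Lerner and P\'erez \cite{LP}. The main new ingredient is the use of packings of cubes, weighted by a power $s>n$ of their side lengths, in place of level sets of $\cm$. The strict inequalities come from superposing atoms on many levels, which gains a logarithm. Submultiplicativity then turns the logarithm into a power.

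The article is arranged in the following way. Section \ref{s2} introduces the indices. Section \ref{s3} shows that doubling is the exact condition for the radial maximal function characterization. Section \ref{s4} proves the main theorem. Section \ref{s5} proves its analogue for molecules, leaving open only the case $q=q_X=\infty$. Section \ref{s6} treats Calder\'on--Zygmund operators. There the criterion is exact only under two background assumptions, both of which follow from hypotheses made in \cite{Z}. Section \ref{s7} compares our conditions with the earlier ones and treats $L^{\vec p}$.

We end with some notation. All spaces are over $\rn$, and $\zz_+=\nn\cup\{0\}$. A ball $B$ is open, with center $x_B$ and radius $r_B$. A dyadic cube $Q$ is half-open, with center $x_Q$ and side length $\ell(Q)$. Concentric dilates are written $LB$ and $LQ$. We put
$$\omega_B(x):=(1+|x-x_B|/r_B)^{-1},$$
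so that $\omega_B^n\sim\cm\one_B$, where $\cm$ is taken over uncentered balls. For a cube, $\omega_Q$ refers to the inscribed ball. Coefficients $t_j$ are positive. Implicit constants may depend on $n$, $X$ and the fixed parameters.

\section{Preliminaries}\label{s2}

\subsection{Ball quasi-Banach function spaces and weak Hardy spaces}

Throughout, $X$ is a \emph{ball quasi-Banach function space}. This is a quasi-Banach space of measurable functions that contains $\one_B$ for every ball $B$, in which $|g|\le|f|$ implies $\|g\|_X\le\|f\|_X$, and which has the Fatou property: $0\le f_k\uparrow f$ implies $\|f_k\|_X\uparrow\|f\|_X$. We write $\|f\|_{X^r}:=\||f|^r\|_X^{1/r}$ and
$$\nu(E):=\|\one_E\|_X,\qquad \|f\|_{WX}:=\sup_{\alpha>0}\alpha\,\nu(\{|f|>\alpha\}).$$
The space $WX$ is again a ball quasi-Banach function space \cite[Lemma 2.13]{Z}. By the Aoki--Rolewicz theorem there is $\rho\in(0,1]$ such that, in both $X$ and $WX$,
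\begin{equation}\label{AR}
\Big\|\sum_k|f_k|\Big\|^\rho\ls\sum_k\|f_k\|^\rho .
\end{equation}
We use the Fatou property without comment to pass from finite to countable families.

For $N\in\nn$, let $\cf_N$ consist of all $\varphi\in\cs$ with $\sum_{|\beta|\le N}\sup_x(1+|x|)^{N+n}|\partial^\beta\varphi(x)|\le1$. Put $\varphi_t:=t^{-n}\varphi(\cdot/t)$ and, for $f\in\cs'$,
$$M_N^0f:=\sup_{\varphi\in\cf_N,\,t>0}|f*\varphi_t|,\qquad
\|f\|_{WH_X}:=\|M_N^0f\|_{WX},\qquad \|f\|_{H_X}:=\|M^0_Nf\|_X .$$
The range of $N$ is specified in each theorem. The function $M_N^0f$ is lower semicontinuous. If $f_k\to f$ in $\cs'$, then $M_N^0f\le\liminf_k M_N^0f_k$. If $f\in L^p$ with $p\in[1,\infty]$, then $|f|\ls M_N^0f\ls\cm f$ almost everywhere.

\subsection{The doubling condition and the indices}

\begin{definition}
The space $X$ is \emph{doubling} if $\nu(\bigcup_j2B_j)\ls\nu(\bigcup_jB_j)$ for all finite families of balls.
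\end{definition}

By the Vitali lemma, it suffices that $\nu(\bigcup_j4B_j)\ls\nu(\bigcup_jB_j)$ for finite disjoint families. If $X$ is doubling, iteration gives $D\in(0,\infty)$ such that
\begin{equation}\label{dbl}
\nu\Big(\bigcup_jLB_j\Big)\ls L^D\nu\Big(\bigcup_jB_j\Big),\qquad L\ge1,
\end{equation}
for arbitrary families of balls, and likewise for dyadic cubes.

A \emph{packing} is a pair $(\cq,\cp)$ of finite nonempty families, each consisting of disjoint dyadic cubes, such that every $P\in\cp$ lies in some $Q\in\cq$. Its \emph{$s$-density} is
$$\min_{Q\in\cq}\ \sum_{P\in\cp,\,P\subset Q}\Big[\frac{\ell(P)}{\ell(Q)}\Big]^s .$$

\begin{definition}\label{d:ind}
In what follows, $\inf\emptyset:=\infty$.
\begin{itemize}
\item[(i)] For $s>n$ and $\lambda\in(0,1]$, let $h_s(\lambda)$ be the supremum of $\nu(\bigcup\cq)/\nu(\bigcup\cp)$ over packings of $s$-density at least $\lambda$. If $X$ is doubling, let
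$$s_X:=\inf\{s>n:\ h_s(\lambda)\ls\lambda^{-1}\text{ for all }\lambda\}.$$
Otherwise let $s_X:=\infty$.
\item[(ii)] For $\eta>0$, let $u(\eta)$ be the supremum of $\nu(E)/\nu(\bigcup\cq)$ over finite families $\cq$ of disjoint dyadic cubes and measurable $E\subset\bigcup\cq$ with $|E\cap Q|\le\eta|Q|$ for all $Q\in\cq$. Let
$$q_X:=\inf\{q>0:\ u(\eta)\ls\eta^{1/q}\text{ for all }\eta\}.$$
\item[(iii)] For $L\ge1$, let $\Lambda(L)$ be the best constant in $\|\sum_jt_j\one_{LB_j}\|_{WX}\le\Lambda(L)\|\sum_jt_j\one_{B_j}\|_{WX}$. Let
$$e_X:=\inf\{e>0:\ \Lambda(L)\ls L^e\text{ for all }L\}.$$
\end{itemize}
\end{definition}

If the $s$-density is at least $\lambda$, then each $Q$ contains some $P$ with $[\ell(P)/\ell(Q)]^{s-n}\ge\lambda$. Hence \eqref{dbl} gives $s_X\le n+D$. Thus $s_X<\infty$ if and only if $X$ is doubling.

We shall use the following stopping construction. Let $(\cq,\cp)$ have $s$-density at least $\lambda$, and put $\mathfrak m(R):=\sum_{P\subset R}\ell(P)^s$. For $\mu\in[\lambda,1]$, let $\cp_\mu$ consist of the maximal dyadic cubes $R$ that lie in a member of $\cq$ and satisfy $\mathfrak m(R)\ge\mu\ell(R)^s$. Every $P$ lies in one of them, and $\cp_1=\cp$ since $s>n$. If $R\in\cp_\mu\setminus\cq$, maximality gives $\mathfrak m(R)\le2^s\mu\ell(R)^s$. Therefore
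\begin{equation}\label{stop}
(\cp_\mu,\cp)\text{ has $s$-density}\ge\mu,\qquad
(\cq,\cp_\mu)\text{ has $s$-density}\ge2^{-s}\lambda/\mu .
\end{equation}

\begin{lemma}\label{l:ind}
{\rm(i)} Let $X$ be doubling and $s>n$. The following are equivalent: {\rm(a)} $s>s_X$; {\rm(b)} $h_s(\lambda)\ls\lambda^{-\theta}$ for some $\theta\in(0,1)$; {\rm(c)} $\liminf_{\lambda\to0}\lambda h_s(\lambda)=0$.

{\rm(ii)} Let $q\in(0,\infty)$. If $\eta^{-1/q}u(\eta)\to0$ as $\eta\to0$, then $q>q_X$.
\end{lemma}

\begin{proof}
(i) Fix $Q$ in a packing and write $a_P:=\ell(P)/\ell(Q)$, so that $\sum a_P^n\le1$. For $s'\in(n,s)$ we have $\sum a_P^{s'}\ge(\sum a_P^s)^{s'/s}$. So (a) implies (b). For $s':=(1-\theta)n+\theta s$, the H\"older inequality gives $\sum a_P^{s'}\le(\sum a_P^s)^\theta$. So (b) implies (a). Clearly (b) implies (c).

By \eqref{stop}, the nonincreasing function $H(\lambda):=h_s(2^{-s}\lambda)$ satisfies $H(ab)\le H(a)H(b)$. Under (c), $H(a)\le a^{-\theta}$ for some $a,\theta\in(0,1)$. Then $H(a^k)\le a^{-k\theta}$ for all $k\in\nn$, and (b) follows.

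(ii) Let $a,b\in(0,1)$ and suppose $|E\cap Q|\le2^{-n}ab|Q|$. The maximal dyadic cubes $R\subset Q$ with $|E\cap R|>2^{-n}a|R|$ cover almost all of $E\cap Q$. They satisfy $|E\cap R|\le a|R|$, and their total measure is at most $b|Q|$. Hence $u(2^{-n}ab)\le u(a)u(b)$, and so $u((2^{-n}a)^k)\le u(a)^k$. By assumption, $u(a)\le(2^{-n}a)^{1/r}$ for some $a\in(0,1)$ and $r<q$. Thus $q_X\le r$.
\end{proof}

\subsection{Elementary estimates}

Let $q\in[1,\infty]$ and $d\in\zz_+$. A \emph{$(q,d)$-block} on a ball $B$ is a function $b$ that vanishes off $B$ and satisfies $\|b\|_{L^q}\le|B|^{1/q}$ and $\int b(x)x^\alpha\,dx=0$ for $|\alpha|\le d$. Equivalently, $b/\nu(B)$ is an $(X,q,d)$-atom in the sense of \cite{Z}.

For each $d$ we fix a real $\sigma\in C_c^\infty(B(0,1))$ with $|\sigma|\le1$, vanishing moments up to order $d$, and $\int\sigma(y)y_1^{d+1}\,dy>0$. A multiple of $\partial_1^{d+1}$ of a nonnegative bump will do. Then $\sigma_B:=\sigma((\cdot-x_B)/r_B)$ is a $(q,d)$-block on $B$ for every $q$.

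\begin{lemma}\label{l:test}
{\rm(i)} If $\zeta\in C_c^\infty(B)$ and $|\partial^\alpha\zeta|\ls r_B^{-|\alpha|}$ for $|\alpha|\le N$, then
$|B|^{-1}|\langle f,\zeta\rangle|\,\omega_B^{N+n}\ls M_N^0f$ for all $f\in\cs'$.

{\rm(ii)} If $b$ is a $(1,d)$-block on $B$, $N\ge d+1$, $\varphi\in\cf_N$ and $x\notin2B$, then
$$|b*\varphi_t(x)|\ls(r_B/t)^{n+d+1}(1+|x-x_B|/t)^{-N-n}.$$
In particular, $M_N^0b\ls\omega_B^{N+n}$ for every $(\infty,N-1)$-block $b$ on $B$.
\end{lemma}

\begin{proof}
For (i), put $t:=r_B+|x-x_B|$ and note that a fixed multiple of $z\mapsto(r_B/t)^N\zeta(x-tz)$ lies in $\cf_N$. For (ii), subtract from $\varphi_t(x-\cdot)$ its Taylor polynomial of degree $d$ at $x_B$.
\end{proof}

For an open set $\Omega\ne\rn$, let $\cw(\Omega)$ be the family of maximal dyadic cubes $R$ with $\dist(R,\Omega^\complement)\ge10\diam R$. These Whitney cubes partition $\Omega$, and $\dist(\cdot,\Omega^\complement)\le22\diam R$ on $R$. The balls $B_R:=B(x_R,2\diam R)$ lie in $\Omega$, and their overlap is bounded in terms of $n$. If $\Omega'\subset\Omega$, each cube of $\cw(\Omega')$ lies in a cube of $\cw(\Omega)$.

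\begin{lemma}\label{l:wh}
If $\cm g\le\beta$ on $\Omega^\complement$, then for all $R\in\cw(\Omega)$ and $\lambda>0$,
$$\int_R|g|\ls\beta|R|\quad\text{and}\quad|\{x\in R:\ \cm g(x)>\lambda\}|\ls\beta|R|/\lambda.$$
\end{lemma}

\begin{proof}
The ball $15B_R$ meets $\Omega^\complement$, so $\int_{15B_R}|g|\ls\beta|R|$. If a ball $B$ meets $R$ and is not contained in $15B_R$, then $3B$ meets $\Omega^\complement$. Hence $\cm g\le\cm(g\one_{15B_R})+3^n\beta$ on $R$. Now use the weak type $(1,1)$ of $\cm$.
\end{proof}

The next lemma is standard; compare \cite[Lemma 4.8]{Z}.

\begin{lemma}\label{l:leb}
Let $E_j\subset B_j$ with $|E_j|\gs|B_j|$.

{\rm(i)} Let $1<r<q<\infty$ or $r=q=1$. If $b_j$ vanishes off $B_j$ and $\|b_j\|_{L^q}\le|B_j|^{1/q}$, then $\|\sum t_j|b_j|\|_{L^r}\ls\|\sum t_j\one_{E_j}\|_{L^r}$.

{\rm(ii)} If $s>n$ and $r\in[1,\infty)$, then $\|\sum t_j\omega_{B_j}^s\|_{L^r}\ls\|\sum t_j\one_{E_j}\|_{L^r}$.
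\end{lemma}

\begin{proof}
Part (i) is trivial if $q=1$. Otherwise it follows by duality from $\int|b_jg|\ls\int_{E_j}[\cm(|g|^{q'})]^{1/q'}$, since $r'>q'$. Part (ii) is the Fefferman--Stein inequality \cite{FS71} in $L^{rs/n}(\ell^{s/n})$, since $\omega_{B_j}^n\ls\cm\one_{E_j}$.
\end{proof}

We also use Lyapunov's convexity theorem \cite[Theorem 5.5]{Ru} in the following form. For finitely many real $g_k\in L^1$, there is a measurable $\vartheta:\rn\to\{-1,1\}$ with $\int\vartheta g_k=0$ for all $k$.

\section{Maximal function characterizations}\label{s3}

Fix $\psi\in\cs$ with $\int\psi\ne0$, and put
$$M(f,\psi):=\sup_{t>0}|f*\psi_t|,\qquad M_b^{**}(f,\psi)(x):=\sup_{y\in\rn,\,t>0}\frac{|f*\psi_t(y)|}{(1+|x-y|/t)^b}.$$

\begin{theorem}\label{t:max}
The following are equivalent.
\begin{itemize}
\item[\rm(i)] $X$ is doubling.
\item[\rm(ii)] For some $N$, we have $WH_X\neq\{0\}$ and $\|M_N^0f\|_{WX}\ls\|M(f,\psi)\|_{WX}$ for all $f\in\cs'$.
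\end{itemize}
In this case, for $b>D$, $N\ge\lfloor b\rfloor+2$ and all $f\in\cs'$,
$$\|M(f,\psi)\|_{WX}\sim\|M_b^{**}(f,\psi)\|_{WX}\sim\|M_N^0f\|_{WX}.$$
\end{theorem}

\begin{proof}
Assume (i). We adapt the gradient argument of \cite{FS72}. Put
$$S_b(x,t):=\sup_{y\in\rn,\,0<\tau\le t}|f*\psi_\tau(y)|\Big(\frac{\tau}{t+|x-y|}\Big)^b,$$
so that $\sup_tS_b(\cdot,t)=M_b^{**}(f,\psi)$. Let $k:=\lfloor b\rfloor+1$. By \cite[Lemma 2.1.5]{Gr}, each $\varphi\in\cs$ can be written as $\int_0^1\Theta^{(v)}*\psi_v\,dv$, where $\int(1+|z|)^k|\Theta^{(v)}(z)|\,dz\le C_\varphi v^k$ and $C_\varphi$ is bounded on $\cf_{k+1}$. Hence
\begin{equation}\label{peetre}
|f*\varphi_t(x)|\le C_\varphi S_b(x,t).
\end{equation}
So $M(f,\psi)\ls M_N^0f\ls M_b^{**}(f,\psi)$, and it remains to prove
\begin{equation}\label{max}
\|M_b^{**}(f,\psi)\|_{WX}\ls\|M(f,\psi)\|_{WX}.
\end{equation}

Suppose first that $S_b$ is finite everywhere. If $S_b(x,t)>\alpha$, choose $y$ and $\tau\le t$ with
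$$|f*\psi_\tau(y)|\ge\tfrac12L^bS_b(x,t),\qquad L:=(t+|x-y|)/\tau\ge1.$$
For $|z-y|<\tau$, \eqref{peetre} and the triangle inequality give
$$\tau|\nabla(f*\psi_\tau)(z)|\ls S_b(z,\tau)\le(2L)^bS_b(x,t).$$
Thus $M(f,\psi)>L^b\alpha/4$ on $B:=B(y,c_b\tau)$ for a constant $c_b\in(0,1)$, and $x\in(L/c_b)B$. Sort these balls according to $2^l\le L<2^{l+1}$. By \eqref{AR} and \eqref{dbl},
$$\nu(\{M_b^{**}(f,\psi)>\alpha\})^\rho\ls\sum_{l\ge0}\big[2^{l(D-b)}\alpha^{-1}\|M(f,\psi)\|_{WX}\big]^\rho .$$
This gives \eqref{max}.

To verify the finiteness, assume $M(f,\psi)\in WX$. Since $f$ is tempered, $S_{b'}$ is finite for some large $b'$, and so $M^{**}_{b'}(f,\psi)\in WX$. It follows that
$$|f*\psi_\tau(y)|\le \frac{C_f}{\nu(B(y,\tau))}\ls\frac{C_f}{\nu(B(x,t))}\Big(\frac{t+|x-y|}\tau\Big)^D,\qquad\tau\le t.$$
Hence $S_b$ is finite for every $b>D$. Finally, $WH_X$ contains all $(\infty,N-1)$-blocks, by Lemma \ref{l:test}(ii) and \eqref{dbl}.

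Now assume (ii). Applying Lemma \ref{l:test}(i) to a nonzero element of $WH_X$ shows that $(1+|\cdot|)^{-N-n}\in WX$. Let $B_j=B(x_j,r_j)$ be finitely many disjoint balls. Then $g:=\max_j\omega_{B_j}^{N+n}\in WX$. Take $d:=N+n-1$, $\eta\in(0,1/2)$ and $f:=\sum_j\sigma_{\eta B_j}$. Lemma \ref{l:test}(i) gives $M_N^0f\gs\eta^{N+n}g$. For $x\notin\bigcup B_j$, Lemma \ref{l:test}(ii), with $N+n+1$ in place of $N$, gives
$$|f*\psi_t(x)|\ls\eta^{N+2n}g(x)\sum_j\Big(\frac{r_j}t\Big)^n\Big(1+\frac{|x-x_j|}t\Big)^{-n-1}\ls\eta^{N+2n}g(x).$$
The last step uses the disjointness of the balls. As $|f|\le1$, (ii) yields
$$\eta^{N+n}\|g\|_{WX}\ls\nu\Big(\bigcup B_j\Big)+\eta^{N+2n}\|g\|_{WX}.$$
For a fixed small $\eta$ the last term can be absorbed. Hence $\nu(\bigcup4B_j)\ls\|g\|_{WX}\ls\nu(\bigcup B_j)$, which proves (i).
\end{proof}

\section{Atomic characterizations}\label{s4}

Fix $A\ge A_n$, where $A_n$ is a sufficiently large dimensional constant. Fix also $c\in(0,1]$, with $c=1$ in the case $q=q_X=\infty$.

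\begin{definition}\label{d:at}
For $f\in\cs'$, let
$$\|f\|_{q,d}:=\inf\ \widetilde A\,\sup_{i\in\zz}2^i\Big\|\sum_j\one_{B_{i,j}}\Big\|_X .$$
The infimum is over all representations $f=\widetilde A\sum_{i\in\zz}\sum_j2^ib_{i,j}$ in $\cs'$ in which $\widetilde A>0$, each $b_{i,j}$ is a $(q,d)$-block on $B_{i,j}$, and $\sum_j\one_{cB_{i,j}}\le A$ for every $i$. For each $i$, the index $j$ runs over a countable, possibly empty, set.
\end{definition}

This is the atomic quasi-norm of \cite{Z}, with coefficients $\lambda_{i,j}=\widetilde A2^i\nu(B_{i,j})$.

\begin{theorem}\label{t:at}
Let $X$ be any ball quasi-Banach function space, $q\in[1,\infty]$, $d\in\zz_+$ and $N\ge d+2$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] $\|f\|_{WH_X}\sim\|f\|_{q,d}$ for all $f\in\cs'$.
\item[\rm(ii)] $\|f\|_{WH_X}\ls\|f\|_{q,d}$ for all $f\in\cs'$.
\item[\rm(iii)] $n+d+1>s_X$, and either $q=\infty$ or $q>q_X$.
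\end{itemize}
In particular, $WH_X$ has an atomic characterization for some $q$, $d$ and $N$ as above if and only if $X$ is doubling.
\end{theorem}

We begin with a decomposition that does not involve $X$.

\begin{proposition}\label{p:dec}
Let $N\in\nn$, $d\in\zz_+$ and $f\in\cs'$. Put $\Omega_i:=\{M_N^0f>2^i\}$ and $\delta_i:=\dist(\cdot,\Omega_i^\complement)\in[0,\infty]$. Suppose that, for some $L$,
\begin{equation}\label{conv}
\sum_{i\ge0}2^i\int_\rn\min\{1,\delta_i(y)\}^{d+1}(1+|y|)^{-L}\,dy<\infty .
\end{equation}
Then $f=\widetilde A\sum_{i,j}2^ib_{i,j}$ in $\cs'$, where $\widetilde A$ depends only on $n,N,d$, each $b_{i,j}$ is an $(\infty,d)$-block on a ball $B_{i,j}$, and $\sum_j\one_{B_{i,j}}\le A_n\one_{\Omega_i}$.
\end{proposition}

\begin{proof}
Choose $\phi\in C_c^\infty(B(0,1))$ with integral one and vanishing moments of orders $1,\ldots,d$. For $k\in\zz$ put $\phi^k:=\phi_{2^{-k}}$ and
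$$\chi^k:=\phi^{k+1}-\phi^k,\qquad F_k:=f*(\phi^{k+1}+\phi^k),\qquad G_k:=f*\phi^k*\phi^k.$$
Then $\chi^k$ has vanishing moments up to order $d$, $\chi^k*F_k=G_{k+1}-G_k$, and $G_k\to f$ in $\cs'$ as $k\to\infty$. By \eqref{conv}, the set $I:=\{i:\Omega_i\ne\rn\}$ contains all large $i$. Lemma \ref{l:test}(i) gives
\begin{equation}\label{FG}
|F_k|+|G_k|\ls2^i(1+2^k\delta_i)^{N+n},\qquad i\in I.
\end{equation}
For $i\in I$ let $U_{i,k}:=\{2^k\delta_i>100\}$ and $V_{i,k}:=U_{i,k}\setminus U_{i+1,k}$. Then $|F_k|\ls2^i$ on $V_{i,k}$. The $1$-Lipschitz functions $\delta_i$ decrease to zero, by \eqref{conv}. So $U_{i,k}$ is the disjoint union of the sets $V_{i',k}$ with $i'\ge i$.

\emph{Step 1: a pointwise bound.} Let $H_i^K:=\sum_{k\le K}\chi^k*(\one_{U_{i,k}}F_k)$. At a point $x$, the $k$th term vanishes if $2^k\delta_i(x)\le99$. It equals $G_{k+1}(x)-G_k(x)$ if $2^k\delta_i(x)>101$. At most one $k$ remains, and its term is $O(2^i)$ by \eqref{FG}. Telescoping gives $G_{K+1}(x)-H_i^K(x)=G_l(x)+O(2^i)$ for some $l$ with $2^l\delta_i(x)\le202$. Hence
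\begin{equation}\label{tel}
|G_{K+1}-H_i^K|\ls2^i\quad\text{and}\quad|H_i^K-H_{i+1}^K|\ls2^i.
\end{equation}

\emph{Step 2: absolute convergence.} Fix $i_0\in I$ and $\zeta\in\cs$. Put $\zeta^k(y):=\int\chi^k(x-y)\zeta(x)\,dx$. We claim that
\begin{equation}\label{abs}
\sum_{i\ge i_0}\sum_{k\in\zz}\int_{V_{i,k}}|F_k\zeta^k|<\infty .
\end{equation}
For $k\ge0$ we have $|\zeta^k(y)|\le C_\zeta2^{-k(d+1)}(1+|y|)^{-L}$, and $2^{-k}\le\min\{1,\delta_i\}$ on $V_{i,k}$. So these terms are summable by \eqref{conv}. For $k<0$, fix $z\notin\Omega_{i_0}$. On $U_{i_0,k}$ we have $|y-z|>100\cdot2^{-k}$, so there $\zeta^k$ decays faster than any power of $|y-z|$, uniformly in $k$. By \eqref{FG}, $|F_k(y)|\ls2^{i_0}(1+|y-z|)^{N+n}$. This proves \eqref{abs}.

\emph{Step 3: the blocks.} Let $\{\xi_R\}_{R\in\cw(\Omega_i)}$ be a nonnegative smooth partition of $\one_{\Omega_i}$, with $\xi_R$ supported in $\frac12B_R$ and $|\nabla\xi_R|\ls1/\ell(R)$. Put
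$$b_{i,R}^K:=\sum_{k\le K}\chi^k*(\xi_R\one_{V_{i,k}}F_k).$$
Only those $k$ with $2^{-k}<\frac14\diam R$ contribute. So $b_{i,R}^K$ is supported in $\frac34B_R$ and has vanishing moments up to order $d$. For $x\in B_R$,
\begin{align*}
&|b_{i,R}^K(x)-\xi_R(x)(H_i^K-H_{i+1}^K)(x)|\\
&\quad\le\sum_k\int_{V_{i,k}}|\chi^k(x-y)|\,|\xi_R(y)-\xi_R(x)|\,|F_k(y)|\,dy
\ls2^i\sum_{2^{-k}\le\diam R}\frac{2^{-k}}{\ell(R)}\ls2^i.
\end{align*}
By \eqref{tel}, $|b_{i,R}^K|\ls2^i$. By \eqref{abs}, $b_{i,R}^K$ converges in $\cs'$ as $K\to\infty$. Its limit $b_{i,R}$ is $C2^i$ times an $(\infty,d)$-block on $B_R$. Again by \eqref{abs},
$$g:=f-\sum_{i\ge i_0}\sum_Rb_{i,R}=\lim_{K\to\infty}(G_{K+1}-H_{i_0}^K).$$
By \eqref{tel}, $g$ is a function with $|g|\ls2^{i_0}$. If $I=\zz$, we let $i_0\to-\infty$ and are done.

\emph{Step 4: the case $I\ne\zz$.} Take $i_0:=\min I$, so that $\Omega_{i_0-1}=\rn$. We decompose $g$ at level $i_0-1$. After splitting $g$ into $2n$ pieces, we may assume that it vanishes off a cone $\Gamma=\{x:\ x\cdot e\ge|x|/\sqrt n\}$ with $|e|=1$. Let $\Gamma_k:=\Gamma\cap\{2^{k-1}\le|x|<2^k\}$. Choose the polynomial $\pi_k$ of degree at most $d$ for which
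$$g_k:=g\one_{B(0,2^k)}-\pi_k\one_{\Gamma_k}$$
has vanishing moments up to order $d$. By scaling, $|g_k|\ls\|g\|_{L^\infty}$. Hence $g=\sum_k(g_k-g_{k-1})$ in $\cs'$, and the $k$th term vanishes off $\Gamma_k\cup\Gamma_{k-1}$. The set $\Gamma_0\cup\Gamma_{-1}$ lies in a ball $B$ whose closure misses the origin. The balls $\{2^kx:x\in B\}$, $k\in\zz$, have bounded overlap, and the proof is complete.
\end{proof}

The reconstruction requires two lemmas.

\begin{lemma}\label{l:sum}
Let $\kappa\in(0,1)$ and $Z>0$. Suppose that $g_i\ge0$ and
$$\nu(\{g_i>\lambda\})\le Z2^{-i}\min\{\lambda^{-1+\kappa},\lambda^{-1-\kappa}\}$$
for all $i\in\zz$ and $\lambda>0$. Then $\|\sum_i2^ig_i\|_{WX}\ls Z$.
\end{lemma}

\begin{proof}
If $\sum_i2^ig_i(x)>2^k\sum_{l\in\zz}2^{-\kappa|l|/3}$, then $g_{k+l}(x)>2^{-l-\kappa|l|/3}$ for some $l$. For fixed $l$, the set of such $x$ has $\nu$ at most $Z2^{-k}2^{-\kappa|l|/3}$. Now apply \eqref{AR}.
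\end{proof}

\begin{lemma}\label{l:loc}
Let $X$ be doubling, $q\in[1,\infty)$ and $q>q_X$. Suppose that $b_j$ vanishes off $B_j$, $\|b_j\|_{L^q}\le|B_j|^{1/q}$ and $\sum_j\one_{cB_j}\le A$. Then there are $\kappa,\lambda_0>0$, independent of these families, such that
$$\nu\Big(\Big\{\cm\Big(\sum_j|b_j|\Big)>\lambda\Big\}\Big)\ls\lambda^{-1-\kappa}\nu\Big(\bigcup_jB_j\Big),\qquad\lambda\ge\lambda_0 .$$
Consequently, if such a family $\{b_{i,j},B_{i,j}\}_j$ is given for each $i\in\zz$, then
\begin{equation}\label{loc}
\Big\|\sum_{i,j}2^i|b_{i,j}|\Big\|_{WX}\ls\sup_i2^i\nu\Big(\bigcup_jB_{i,j}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the family is finite. Let $r:=1$ if $q=1$, and otherwise let $r\in(\max\{1,q_X\},q)$. Put $g:=(\sum_j|b_j|)^r$ and $\Omega:=\bigcup_j2B_j$. If a ball $B$ meets $\Omega^\complement$, then every $B_j$ that meets $B$ lies in $5B$. Lemma \ref{l:leb}(i), with $E_j=cB_j$, gives $\int_Bg\ls|B|$. Thus $\cm g\ls1$ on $\Omega^\complement$.

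For large $\lambda$, the set $\{\cm g>\lambda^r\}$ therefore lies in $\Omega$, and it contains the set to be estimated. By Lemma \ref{l:wh}, its $\nu$ is at most $u(C\lambda^{-r})\nu(\Omega)$. Since $r>q_X$, the first assertion follows. The second follows from Lemma \ref{l:sum}, because $\sum_j|b_{i,j}|$ vanishes off $\bigcup_jB_{i,j}$.
\end{proof}

\begin{proposition}\label{p:rec}
Assume {\rm(iii)} of Theorem \ref{t:at}, and let $N\ge d+2$. Then every representation as in Definition \ref{d:at} satisfies
$$\|f\|_{WH_X}\ls\widetilde A\,\sup_i2^i\nu\Big(\bigcup_jB_{i,j}\Big).$$
\end{proposition}

\begin{proof}
Let $s:=n+d+1$ and $g_i:=\sup_{\varphi\in\cf_N,\,t>0}\sum_j|b_{i,j}*\varphi_t|$. Then $M_N^0f\le\widetilde A\sum_i2^ig_i$. Fix $i$ and drop it from the notation. By Lemma \ref{l:sum}, it suffices to prove, for finite families and some $\kappa>0$, that
\begin{equation}\label{level}
\nu(\{g>\lambda\})\ls\min\{\lambda^{-1+\kappa},\lambda^{-1-\kappa}\}\,\nu\Big(\bigcup_jB_j\Big).
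\end{equation}

We have $g\ls\cm(\sum_j|b_j|)$. If $q=q_X=\infty$, then $c=1$ and $g$ is bounded by a constant. Otherwise we may take $q$ finite and apply Lemma \ref{l:loc}. In both cases \eqref{level} holds for large $\lambda$.

Now let $\lambda\ls1$ and $x\notin\bigcup_j2B_j$. If $2^k\le1+|x-x_{B_j}|/t<2^{k+1}$, then $B_j\subset B(x,2^{k+2}t)$. Since $N+n>s$, Lemma \ref{l:test}(ii) gives
$$g(x)\ls\sup_{t>0}t^{-s}\sum_{B_j\subset B(x,t)}r_{B_j}^s .$$
Choose dyadic cubes $P_j\subset cB_j$ with $\ell(P_j)\sim r_{B_j}$. The ball $B(x,t)$ meets at most $2^n$ dyadic cubes with side length in $[2t,4t)$. So, if $g(x)>\lambda$, then $x\in3Q$ for some dyadic $Q$ with
$$\sum_{P_j\subset Q}\ell(P_j)^s\ge c_1\lambda\,\ell(Q)^s,$$
where $c_1>0$ is a small constant.

Let $\cq$ be the family of maximal cubes with this property. Let $\cp$ be the family of maximal cubes among those $P_j$ that lie in a member of $\cq$. Since $\sum_j\one_{P_j}\le A$, we have $\sum_{P_j\subset P}\ell(P_j)^s\le A\ell(P)^s$ for $P\in\cp$. Thus $(\cq,\cp)$ has $s$-density at least $c_1\lambda/A$. By doubling and Lemma \ref{l:ind}(i),
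$$\nu(\{g>\lambda\})\ls\nu\Big(\bigcup_jB_j\Big)+\nu\Big(\bigcup\cq\Big)\ls\lambda^{-\theta}\nu\Big(\bigcup_jB_j\Big)$$
with $\theta<1$. This proves \eqref{level}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:at}]
Let $s:=n+d+1$. Clearly (i) implies (ii).

\emph{(iii) implies (i).} By Propositions \ref{p:dec} and \ref{p:rec}, it suffices to verify \eqref{conv} when $\|f\|_{WH_X}\le1$. Let $Q$ be a unit dyadic cube. If $P\ne Q$ is a maximal dyadic cube in $Q\cap\Omega_i$, then its parent meets $\Omega_i^\complement$, and so $\delta_i\ls\ell(P)$ on $P$. Summing over all maximal cubes gives
$$\int_Q\min\{1,\delta_i\}^{d+1}\ls\sum_P\ell(P)^s.$$
If $\lambda>0$ is a finite partial sum of the last series, then Lemma \ref{l:ind}(i) gives $\nu(Q)\ls\lambda^{-\theta}\nu(\Omega_i)\le\lambda^{-\theta}2^{-i}$. Also $\nu(Q)\gs(1+|x_Q|)^{-D}$ by \eqref{dbl}. Hence
$$\int_Q\min\{1,\delta_i\}^{d+1}\ls2^{-i/\theta}(1+|x_Q|)^{D/\theta}.$$
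As $\theta<1$, \eqref{conv} holds for $L>n+D/\theta$.

\emph{(ii) implies (iii).} We argue in three steps.

\emph{Step 1: $X$ is doubling.} For finitely many disjoint balls $B_j$, let $f:=\sum_j\sigma_{B_j}$. Then $\|f\|_{q,d}\le\nu(\bigcup B_j)$. Lemma \ref{l:test}(i), with $\zeta=\sigma_{B_j}$, gives $M_N^0f\gs1$ on $4B_j$. So $\nu(\bigcup4B_j)\ls\nu(\bigcup B_j)$.

\emph{Step 2: $s>s_X$.} Let $K\in\zz_+$ and let $(\cq,\cp)$ have $s$-density at least $2^{-K}$. We want to bound $\nu(\bigcup\cq)/\nu(\bigcup\cp)$. By the Vitali lemma and Step 1, we may discard members of $\cq$, together with the cubes inside them, and assume that the cubes $3Q$ are disjoint. For $0\le i\le K$ let
$$f_i:=2^{-i}\sum_{R\in\cp_{2^{-i}}}\sigma_R,$$
where $\sigma_R$ refers to the ball inscribed in $R$. Fix $\zeta\in C_c^\infty((-1,1)^n)$ equal to $y_1^{d+1}$ on $[-\frac12,\frac12]^n$, and put $\zeta_Q:=\zeta((\cdot-x_Q)/\ell(Q))$. By the moment conditions on $\sigma$ and by \eqref{stop}, for each $Q\in\cq$,
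$$\frac1{|Q|}\int f_i\zeta_Q=c_\sigma2^{-i}\sum_{R\in\cp_{2^{-i}},\,R\subset Q}\Big[\frac{\ell(R)}{\ell(Q)}\Big]^s\ge c_\sigma2^{-s-K},$$
where $c_\sigma>0$. This lower bound does not depend on $i$. For nonempty $J\subset\{0,\ldots,K\}$, apply Lemma \ref{l:test}(i) and (ii) of the theorem to $\sum_{i\in J}f_i$. We obtain
$$(\#J)\,2^{-K}\nu\Big(\bigcup\cq\Big)\ls\max_{i\in J}2^{-i}\nu\Big(\bigcup\cp_{2^{-i}}\Big).$$
The choice $J=\{0\}$ shows that $h_s(2^{-K})\ls2^K$ for all $K$. By \eqref{stop}, the right side is therefore $\ls\nu(\bigcup\cp)$ for every $J$. The choice $J=\{0,\ldots,K\}$ now gives $h_s(2^{-K})\ls2^K/(K+1)$. By Lemma \ref{l:ind}(i), $s>s_X$.

\emph{Step 3: $q>q_X$ if $q<\infty$.} Let $E$ and $\cq$ be as in the definition of $u(\eta)$, with $\eta$ small. If a ball $B$ meets both $Q$ and $(3Q)^\complement$, then $Q\subset(1+2\sqrt n)B$. Hence $\cm\one_E\le C_n\eta$ off $\bigcup3Q$. Let $K$ be the largest integer with $2^{-Kq-1}\ge C_n\eta$, and put
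$$O_i:=\{\cm\one_E>2^{-iq-1}\},\qquad0\le i\le K.$$
These open sets increase, contain almost all of $E$, and lie in $\bigcup3Q$.

By Lyapunov's theorem there is $v$ with $|v|=\one_E$ whose moments up to order $d$ vanish on every cube of $\cw(O_0)$. They then vanish on every $R\in\cw(O_i)$. For such $R$, Lemma \ref{l:wh} gives $|E\cap R|\ls2^{-iq}|R|$. So $2^iv\one_R$ is a fixed multiple of a $(q,d)$-block on $B_R$. The identity
$$v=2^{-i}\sum_{R\in\cw(O_i)}2^iv\one_R$$
thus represents the same function at each level $-i$. Summing over $i\in J$ and applying (ii), we get
$$(\#J)\,\nu(E)\ls\max_{i\in J}2^{-i}\nu(O_i).$$
The choice $J=\{K\}$ and doubling give $u(\eta)\ls\eta^{1/q}$. This holds for all $\eta$, since $u\le1$.

By Lemma \ref{l:wh}, $|O_i\cap R|\ls2^{(i-K)q}|R|$ for $R\in\cw(O_K)$. The bound just proved then yields $\nu(O_i)\ls2^{i-K}\nu(O_K)$. The choice $J=\{0,\ldots,K\}$ now gives $u(\eta)\ls\eta^{1/q}/(K+1)$. Since $K\to\infty$ as $\eta\to0$, Lemma \ref{l:ind}(ii) shows that $q>q_X$.
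\end{proof}

\section{Molecular characterizations}\label{s5}

Let $\epsilon\in(n+d,\infty)$, $S_0(B):=B$ and $S_k(B):=2^kB\setminus2^{k-1}B$ for $k\in\nn$. A \emph{$(q,d,\epsilon)$-molecule} for $B$ is a function $m$ with vanishing moments up to order $d$ such that
$$\|m\|_{L^q(S_k(B))}\le2^{-k\epsilon}|S_k(B)|^{1/q},\qquad k\in\zz_+.$$
Define $\|f\|_{q,d,\epsilon}$ as in Definition \ref{d:at}, with molecules in place of blocks.

\begin{theorem}\label{t:mol}
Let $d\in\zz_+$, $\epsilon>n+d$, $N\ge d+2$ and $q\in[1,\infty]$, and exclude the case $q=q_X=\infty$. Then $\|f\|_{WH_X}\sim\|f\|_{q,d,\epsilon}$ for all $f\in\cs'$ if and only if
$$n+d+1>s_X,\qquad q>q_X\qquad\text{and}\qquad\epsilon>e_X .$$
\end{theorem}

Let $F=\sum_jt_j\one_{P_j}$ be a finite sum over dyadic cubes. A \emph{grouping} of $F$ assigns to each $j$ a pair $(i,R)$, with $i\in\zz$ and $R\supset P_j$ dyadic, subject to two conditions. The cubes $R$ that occur with a given $i$ form a disjoint family $\cR_i$. Moreover, $\sum_{j\to(i,R)}t_j\one_{P_j}\ls2^i$ for each pair.

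\begin{lemma}\label{l:gr}
{\rm(i)} There is a grouping with $\bigcup\cR_i\subset\{F>2^i\}$ for all $i$.

{\rm(ii)} If $X$ is doubling, $q_X<\infty$ and $s>n$, then every grouping satisfies
$$\Big\|\sum_jt_j\omega_{P_j}^s\Big\|_{WX}\ls\Big\|\sum_i\sum_{R\in\cR_i}2^i\omega_R^s\Big\|_{WX}.$$
\end{lemma}

\begin{proof}
(i) Define $i$ by $2^i<\min_{P_j}F\le2^{i+1}$. Let $R$ be the maximal dyadic cube in $\{F>2^i\}$ that contains $P_j$. Given $x$, let $P$ be the smallest cube of a group that contains $x$. The sum over that group at $x$ is at most $\min_PF\le2^{i+1}$.

(ii) Let $G_{i,R}:=\sum_{j\to(i,R)}t_j\omega_{P_j}^s$. Since $\sum_{j\to(i,R)}t_j\ell(P_j)^s\ls2^i\ell(R)^s$, we have $G_{i,R}\ls2^i\omega_R^s$ off $B(x_R,\diam R)$. Fix a finite $r>\max\{1,q_X\}$. Lemma \ref{l:leb}(ii) gives $\|G_{i,R}\|_{L^r}\ls2^i|R|^{1/r}$. By \eqref{loc} and doubling, the parts inside these balls contribute $\ls\sup_i2^i\nu(\bigcup\cR_i)$. This is dominated by the right side of the asserted inequality.
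\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mol}]
\emph{Sufficiency.} Blocks are molecules, so $\|f\|_{q,d,\epsilon}\ls\|f\|_{WH_X}$ by Theorem \ref{t:at}. For the reverse inequality we may take $q$ finite. We first show that, for any finitely many $(q,d)$-blocks $b_j$ on balls $B_j$,
\begin{equation}\label{free}
\Big\|\sum_jt_jb_j\Big\|_{WH_X}\ls\Big\|\sum_jt_j\one_{B_j}\Big\|_{WX}.
\end{equation}
Choose dyadic cubes $P_j\subset B_j$ of comparable size and group them by Lemma \ref{l:gr}(i). Let $r$ be as in the proof of Lemma \ref{l:loc}. By Lemma \ref{l:leb}(i), $\sum_{j\to(i,R)}t_jb_j$ is $C2^i$ times an $(r,d)$-block on $B(x_R,C\ell(R))$. Proposition \ref{p:rec}, with a small $c$, and doubling give \eqref{free}.

Next we split a molecule $m$ for $B$, in the manner of Taibleson and Weiss \cite{TW}. Choose the polynomial $\pi_k$ of degree at most $d$ for which $m^k:=(m-\pi_k)\one_{2^kB}$ has vanishing moments up to order $d$. The moments of $m$ over $2^kB$ are the negatives of those over its complement. Since $\epsilon>n+d$, this gives $|\pi_k|\ls2^{-k\epsilon}$ on $2^kB$. Hence $m^k\to m$ in $L^1$. With $m^{-1}:=0$, each $m^k-m^{k-1}$ is $C2^{-k\epsilon}$ times a $(q,d)$-block on $2^kB$. By \eqref{AR} and \eqref{free}, finite sums of molecules satisfy
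$$\Big\|\sum_jt_jm_j\Big\|_{WH_X}^\rho\ls\sum_{k\ge0}[2^{-k\epsilon}\Lambda(2^k)]^\rho\,\Big\|\sum_jt_j\one_{B_j}\Big\|_{WX}^\rho .$$
The series converges because $\epsilon>e_X$, and the estimate passes to limits in $\cs'$. Applying \eqref{loc} with $b_{i,j}=\one_{B_{i,j}}$ gives $\|f\|_{WH_X}\ls\|f\|_{q,d,\epsilon}$.

\emph{Necessity.} The first two conditions follow from Theorem \ref{t:at}. Let $F=\sum_jt_j\one_{P_j}$ be grouped as in Lemma \ref{l:gr}(i). Lyapunov's theorem gives a sign function $\vartheta$ for which all $\vartheta\omega_R^\epsilon$, $R\in\bigcup_i\cR_i$, have vanishing moments up to order $d$. These functions are fixed multiples of molecules for the inscribed balls. Hence $\|\sum_{i,R}2^i\omega_R^\epsilon\|_{WX}\ls\|F\|_{WX}$. By Lemma \ref{l:gr}(ii), for all families of balls,
$$\Big\|\sum_jt_j\omega_{B_j}^\epsilon\Big\|_{WX}\ls\Big\|\sum_jt_j\one_{B_j}\Big\|_{WX}.$$
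Since $\omega_B^\epsilon\sim\sum_{k\ge0}2^{-k\epsilon}\one_{2^kB}$, we may apply this inequality twice. The result is
$$\Big\|\sum_jt_j\sum_{k\ge0}(k+1)2^{-k\epsilon}\one_{2^kB_j}\Big\|_{WX}\ls\Big\|\sum_jt_j\one_{B_j}\Big\|_{WX}.$$
Thus $\Lambda(2^k)\ls2^{k\epsilon}/(k+1)$, and so $\Lambda(L)<L^\epsilon$ for some $L>1$. As $\Lambda$ is nondecreasing and submultiplicative, $e_X<\epsilon$.
\end{proof}

\section{Boundedness of Calder\'on--Zygmund operators}\label{s6}

In this section $\gamma\in(0,\infty)\setminus\nn$, $d:=\lfloor\gamma\rfloor$ and $s:=n+\gamma$. Let $CZ(\gamma)$ be the class of bounded linear operators $T$ on $L^2$ with the following two properties.
\begin{itemize}
\item There is a kernel $k$, of class $C^d$ in $y$ off the diagonal, such that $Tf(x)=\int k(x,y)f(y)\,dy$ off the support of any compactly supported $f\in L^2$, and
$$|\partial_y^\alpha k(x,y)-\partial_y^\alpha k(x,z)|\ls\frac{|y-z|^{\gamma-d}}{|x-y|^{n+\gamma}}\qquad(|\alpha|=d,\ |x-y|\ge2|y-z|).$$
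\item If $b$ is a $(2,d)$-block, then $Tb$ has vanishing moments up to order $d$.
\end{itemize}

We say that $X$ satisfies (FS) with exponent $p_-\in(0,\infty)$ if $\cm$ is bounded on $X^{1/p}(\ell^r)$ for all $p\in(0,p_-)$ and $r\in(1,\infty)$. This is \cite[Assumption 2.15]{Z}. Applied to multiples of the functions $\one_{B_j}$, it gives
\begin{equation}\label{strong}
\Big\|\sum_jt_j\omega_{B_j}^a\Big\|_{X^\tau}\ls\Big\|\sum_jt_j\one_{B_j}\Big\|_{X^\tau}
\end{equation}
whenever $a>n$ and $\tau a>n/p_-$.

\begin{theorem}\label{t:cz}
Let $q_X<2$ and $N\ge d+1$. Consider the following statements.
\begin{itemize}
\item[\rm(i)] For all finite families of balls,
\begin{equation}\label{W}
\Big\|\sum_jt_j\omega_{B_j}^{n+\gamma}\Big\|_{WX}\ls\Big\|\sum_jt_j\one_{B_j}\Big\|_X .
\end{equation}
\item[\rm(ii)] For every $T\in CZ(\gamma)$ there is $C_T$ such that $\|Tf\|_{WH_X}\le C_T\|f\|_{H_X}$ for all $f\in L^2$.
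\end{itemize}
Then {\rm(i)} implies {\rm(ii)}. If $X$ satisfies {\rm(FS)} and $N+n>n/p_-$, then {\rm(i)} and {\rm(ii)} are equivalent.
\end{theorem}

The weak-type vector-valued inequality assumed in \cite[Theorem 6.6]{Z} implies \eqref{W}. When $L^2\cap H_X$ is dense in $H_X$, as it is there, (ii) is the estimate from which the extension of $T$ is obtained.

\begin{proof}
\emph{(i) implies (ii).} Applied to disjoint balls, \eqref{W} shows that $X$ is doubling. Let $b$ be an $(\infty,d)$-block on $B$. We claim that
\begin{equation}\label{tail}
M_N^0(Tb)\ls\one_{4B}\cm(Tb)+\omega_B^s .
\end{equation}
By scaling, take $B=B(0,1)$. The kernel condition gives $|Tb(y)|\ls|y|^{-s}$ for $|y|\ge2$. Let $|x|\ge4$ and $\varphi\in\cf_N$. Subtracting from $\varphi_t(x-\cdot)$ its Taylor polynomial of degree $d$ at $0$, we get
$$|Tb*\varphi_t(x)|\ls\int_{|y|<|x|/2}\frac{|y|^{d+1}|Tb(y)|}{|x|^{n+d+1}}\,dy
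+\int_{|y|\ge|x|/2}\Big[|\varphi_t(x-y)|+\frac{|y|^d}{|x|^{n+d}}\Big]\frac{dy}{|y|^s}.$$
Both terms are $\ls|x|^{-s}$ because $d<\gamma<d+1$. This proves \eqref{tail}.

If $f\in L^2$, then $|\Omega_i|\ls2^{-2i}\|f\|_{L^2}^2$, so \eqref{conv} holds. The decomposition of Proposition \ref{p:dec} satisfies $\sum_{i,j}2^i\one_{B_{i,j}}\ls M_N^0f\in L^2$. It therefore converges in $L^2$, and
$$M_N^0(Tf)\ls\sum_{i,j}2^i\one_{4B_{i,j}}\cm(Tb_{i,j})+\sum_{i,j}2^i\omega_{B_{i,j}}^s.$$
Apply \eqref{loc} with $q=2$ to the first sum and \eqref{W} to the second. Both have $WX$-quasi-norm $\ls\|M_N^0f\|_X$.

\emph{(ii) implies (i).} Call a finite family $\cR$ of dyadic cubes \emph{sparse} if there are disjoint sets $E_R\subset R$ with $|E_R|\ge|R|/2$. Let $\Psi$ be a real, compactly supported Daubechies wavelet \cite{Da} of class $C^{d+1}$ with vanishing moments up to order $N-1$. For $R=2^{-k}(l+[0,1)^n)$ put $\Psi_R:=\Psi(2^k\cdot-l)$. The functions $|R|^{-1/2}\Psi_R$ are orthonormal.

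Given a sparse $\cR$, choose a sign function $\vartheta$ for which all $\vartheta\omega_R^s$, $R\in\cR$, have vanishing moments up to order $d$. Define
$$T_\cR g:=\vartheta\sum_{R\in\cR}|R|^{-1}\langle g,\Psi_R\rangle\,\omega_R^s .$$
By Lemma \ref{l:leb}(ii) and the Bessel inequality, $\|T_\cR\|_{L^2\to L^2}\ls1$. For $y$ in the support of $\Psi_R$,
$$|R|^{-1}\omega_R(x)^s\ls\ell(R)^\gamma[\ell(R)+|x-y|]^{-s},$$
and each $y$ lies in boundedly many supports of each size. So the kernel satisfies $|\partial_y^\alpha k(x,y)|\ls|x-y|^{-n-|\alpha|}$ for $|\alpha|\le d$. The difference in the definition of $CZ(\gamma)$ is
$$\ls|x-y|^{-s}\sum_{\ell\in2^\zz}\ell^{\gamma-d}\min\{1,|y-z|/\ell\}\ls|x-y|^{-s}|y-z|^{\gamma-d}.$$
Thus $T_\cR\in CZ(\gamma)$, with constants independent of $\cR$.

The constants in (ii) are then uniformly bounded for these operators. Indeed, for any sequence $\{T_l\}$ of them and any $a\in\ell^1$, the operator $\sum_la_lT_l$ lies in $CZ(\gamma)$. The set of those $a$ for which (ii) holds with a given constant is closed in $\ell^1$, by the Fatou property. By the Baire theorem one of these sets contains a ball, which gives a bound independent of $l$.

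Apply $T_\cR$ to $f:=\sum_Rt_R\Psi_R$. Then $|T_\cR f|=\sum_Rt_R\omega_R^s$, while $M_N^0f\ls\sum_Rt_R\omega_R^{N+n}$ by Lemma \ref{l:test}(ii). By \eqref{strong},
\begin{equation}\label{sparse}
\Big\|\sum_{R\in\cR}t_R\omega_R^s\Big\|_{WX}\ls\Big\|\sum_{R\in\cR}t_R\one_R\Big\|_X\qquad\text{for sparse }\cR.
\end{equation}

Finally, given balls $B_j$, choose dyadic $P_j\subset B_j$ of comparable size and put $F:=\sum_jt_j\one_{P_j}$. Fix $r\in(0,p_-)$ and an integer $k_0\ge(n+1)/r$. For $i\in k_0\zz$, consider the maximal dyadic cubes on which the mean of $F^r$ exceeds $2^{ir}$. Assign $j$ to $(i,R)$, where $i$ is the largest index for which $P_j$ lies in such a cube $R$. Then $\min_{P_j}F\le2^{i+k_0}$, so this is a grouping, as in the proof of Lemma \ref{l:gr}(i).

The cubes of level $i+k_0$ cover at most half of any cube of level $i$. Hence $\bigcup_i\cR_i$ is sparse. Moreover, $\sum_{i,R}2^i\one_R\ls[\cm(F^r)]^{1/r}$. Now \eqref{W} follows from Lemma \ref{l:gr}(ii), \eqref{sparse} and (FS).
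\end{proof}

\section{Applications}\label{s7}

\subsection{Comparison with the earlier assumptions}

\begin{proposition}\label{p:cmp}
\begin{itemize}
\item[\rm(i)] If $\cm$ is bounded on $X^{1/r}$ or on $(WX)^{1/r}$, then $s_X\le n/\min\{1,r\}$.
\item[\rm(ii)] Let $0<r<q<\infty$ and $t:=(q/r)'$. If $Y:=X^{1/r}$ is a ball Banach function space and $g\mapsto[\cm(|g|^t)]^{1/t}$ is bounded on its associate space $Y'$, then $q_X<q$.
\item[\rm(iii)] If $q_X<\infty$, $a>n$ and \eqref{strong} holds for all $\tau$ near $1$, then $e_X\le a$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Either assumption gives $\nu(\{\cm\one_E>\beta\})\ls\beta^{-1/r}\nu(E)$. So $X$ is doubling. If a packing has $s$-density at least $\lambda$, then $\bigcup\cp$ fills a proportion at least $\lambda^{n/s}$ of each $Q$. Hence $h_s(\lambda)\ls\lambda^{-n/(sr)}$ for all $s>n$.

(ii) We use the Rubio de Francia iteration. Let $C_0$ be the norm of the operator and let $0\le g\in Y'$. Put
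$$v:=\Big[\sum_{k\ge0}(2C_0)^{-kt}\cm^k(g^t)\Big]^{1/t}.$$
Then $g\le v$, $\|v\|_{Y'}\le2\|g\|_{Y'}$, and $v^t$ is an $A_1$ weight with constant at most $(2C_0)^t$. By the reverse H\"older inequality there is $t_1>t$ such that $\int_{E\cap Q}v\ls\eta^{1/t_1'}\int_Qv$ whenever $|E\cap Q|\le\eta|Q|$. Sum over $Q\in\cq$ and use $Y''=Y$ \cite[Lemma 2.6]{Z}. This gives $u(\eta)^r\ls\eta^{1/t_1'}$, so $q_X\le rt_1'<q$.

(iii) By \eqref{strong}, $X$ is doubling. For a grouping as in Lemma \ref{l:gr}(i), put $g_i:=\sum_{R\in\cR_i}\omega_R^a$. Then \eqref{strong} gives $\nu(\{g_i>\lambda\})\ls\lambda^{-\tau}\nu(\bigcup\cR_i)$ for $\tau$ near $1$. Lemmas \ref{l:sum} and \ref{l:gr}(ii) yield $\|\sum t_j\omega_{B_j}^a\|_{WX}\ls\|\sum t_j\one_{B_j}\|_{WX}$. Hence $\Lambda(L)\ls L^a$.
\end{proof}

Thus Theorems \ref{t:at} and \ref{t:mol} contain the atomic and molecular characterizations in \cite[Sections 4 and 5]{Z}. They also apply to further spaces. If $w$ is a doubling weight, then $L^p(w)$ is doubling by the Vitali lemma, so Theorems \ref{t:max} and \ref{t:at} apply. Such a weight need not belong to $A_\infty$ \cite{FM}, and then $\cm$ is unbounded on every convexification of $X$ and of $WX$.

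\subsection{Mixed-norm Lebesgue spaces}

For $\vec p\in(0,\infty)^n$, the quasi-norm of $L^{\vec p}$ is computed by taking the $L^{p_1}$-norm in $x_1$ first and the $L^{p_n}$-norm in $x_n$ last \cite{BP}. Put $p_-:=\min_kp_k$, $p_+:=\max_kp_k$,
$$\mu_k:=\min\{1,p_1,\ldots,p_k\}\qquad\text{and}\qquad s(\vec p):=\sum_{k=1}^n\frac1{\mu_k}.$$
Running minima of this kind occur in the trace theory of Johnsen and Sickel \cite{JS}.

\begin{theorem}\label{t:mix}
Let $X=L^{\vec p}$.

{\rm(i)} We have $s_X=e_X=s(\vec p)$ and $q_X=p_+$. Hence $WH_X$ is characterized by $(X,q,d)$-atoms if and only if $q>p_+$ and $d\ge\lfloor s(\vec p)-n\rfloor$.

{\rm(ii)} Let $p_+<2$, let $\gamma\in(0,\infty)\setminus\nn$, and let $N$ be large. Then Theorem \ref{t:cz}{\rm(ii)} holds if and only if one of the following is true:
\begin{itemize}
\item[\rm(a)] $s(\vec p)<n+\gamma$;
\item[\rm(b)] $s(\vec p)=n+\gamma$ and $\{k:p_k=p_-\}=\{1,\ldots,m\}$ for some $m$.
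\end{itemize}
\end{theorem}

\begin{proof}
Let $M_k$ be the one-dimensional maximal operator in $x_k$. Bagby's theorem \cite{Ba} states that $M_k$ is bounded on $L^{(r_1,\ldots,r_k)}(\mathbb R^k;\ell^r)$ when $r,r_1,\ldots,r_k\in(1,\infty)$.

\emph{Upper bounds.} Let $a>s(\vec p)$ and write $a=\sum_ka_k$ with $a_k>1/\mu_k$. For a cube $P=I_1\times\cdots\times I_n$,
$$\omega_P(x)^a\ls\prod_k[M_k\one_{I_k}(x_k)]^{a_k}.$$
In a sum $\sum_jt_j\omega_{P_j}^a$, we replace these factors by $\one_{I_k}$ one variable at a time. This is permitted by Bagby's theorem with exponents $a_k,a_kp_1,\ldots,a_kp_k$, all of which exceed $1$. We obtain \eqref{strong} for $\tau=1$. Since $X^\tau=L^{\tau\vec p}$, it also holds for $\tau$ near $1$. In particular, $X$ is doubling.

If a packing has $a$-density $\lambda$, then $\sum_{P}\omega_P^a\gs\lambda$ on $\bigcup\cq$. Hence $s_X\le s(\vec p)$. For $r<p_-$ and $q>p_+$, Bagby's theorem verifies the hypothesis of Proposition \ref{p:cmp}(ii). So $q_X\le p_+$, and then $e_X\le s(\vec p)$ by Proposition \ref{p:cmp}(iii).

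\emph{Lower bounds.} A slab in the unit cube that is thin in one direction shows that $u(\eta)\ge\eta^{1/p_+}$ for $\eta\le1$. So $q_X=p_+$.

For a set $E$, let $[E]_l$ be the union of the dyadic cubes of side $2^l$ that meet $E$. Given $b,K\in\nn$, label the unit dyadic cubes of $[0,2^K)^{b-1}$ by distinct integers, and let $\iota(x')$ be the label of the cube containing $x'$. Put
$$F_K^b:=\{(t,x')\in\mathbb R\times[0,2^K)^{b-1}:\ 0\le t-2^K\iota(x')<1\},$$
with $F^1_K:=[0,1)$. For $0\le l\le K$, each cube of $[F_K^b]_l$ contains exactly one unit cube of $F_K^b$. For every $x'\in[0,2^K)^{b-1}$,
\begin{equation}\label{sec}
|\{t:\ (t,x')\in[F_K^b]_l\}|=2^{lb}.
\end{equation}

Let $n_0:=\#\{k:\mu_k=1\}$. Split the remaining indices into maximal runs on which $\mu_k$ is constant, of lengths $b_1,b_2,\ldots$. On a run that starts at $j$ we have $\mu_k=p_j$. Define
$$E_l(\vec p):=[0,2^l)^{n_0}\times F_l^{b_1}\times F_l^{b_2}\times\cdots .$$
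Each cube of $[E_l(\vec p)]_l$ contains $2^{ln_0}$ unit cubes of $E_l(\vec p)$. The mixed norm is multiplicative over this product, so \eqref{sec} gives
\begin{equation}\label{ratio}
\nu([E_l(\vec p)]_l)=2^{l[s(\vec p)-n_0]}\,\nu(E_l(\vec p)).
\end{equation}
The corresponding packing has $a$-density $2^{l(n_0-a)}$. Letting $l\to\infty$ gives $s_X\ge s(\vec p)$. Dilating the balls inscribed in the unit cubes gives $\Lambda(C2^l)\gs2^{ls(\vec p)}$, so $e_X\ge s(\vec p)$. This proves (i).

\emph{Proof of (ii).} The space $X$ satisfies (FS), again by Bagby's theorem. By Theorem \ref{t:cz}, we must decide when \eqref{W} holds. Put $s:=n+\gamma$. The arguments above show that \eqref{W} holds if $s>s(\vec p)$ and fails if $s<s(\vec p)$. So let $s=s(\vec p)$. Then $p_-<1$.

Suppose that (b) holds. Then $r:=s/n=1/p_-$. The associate space of $Y:=L^{r\vec p}$ has its first $m$ exponents infinite and the others in $(1,\infty)$. Taking first the supremum in $x_1,\ldots,x_m$, we see that $\cm$ is bounded on $Y'$. So each $g\in Y'$ is dominated by an $A_1$ weight $w$, with uniformly bounded constant, such that $\|w\|_{Y'}\le2\|g\|_{Y'}$. Andersen and John \cite[Theorem 3.1]{AJ} proved that $\cm$ maps $L^1(w;\ell^r)$ to $L^{1,\infty}(w;\ell^r)$. By duality,
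$$\Big\|\Big[\sum_j(\cm f_j)^r\Big]^{1/r}\Big\|_{WY}\ls\Big\|\Big(\sum_j|f_j|^r\Big)^{1/r}\Big\|_Y.$$
The choice $f_j=t_j^{1/r}\one_{B_j}$ gives \eqref{W}.

Suppose that (b) fails. Then $p_k=p_-<p_{k-1}$ for some $k\ge2$. Put $\vec v:=(p_1,\ldots,p_{k-1})$ and $b:=n-k+1$, so that $s=s(\vec v)+b/p_k$. Fix $K\in\nn$ and let $F:=F_K^b$.

For $1\le l\le K$, let $E_l'\subset\mathbb R^{k-1}$ be a finite union of translates of $E_l(\vec v)$ by multiples of $2^K$ in the direction $x_{k-1}$. Place all translates, for all $l$, so far apart that their hulls $[\,\cdot\,]_l$ have disjoint projections on that axis. Their quasi-norms then add in the $\ell^{p_{k-1}}$ sense. We can therefore choose the numbers of translates so that, for a single large $Z$,
$$\|\one_{E_l'}\|_{L^{\vec v}}\sim Z2^{-l(s-n_0)},$$
with constants independent of $K$. By \eqref{ratio}, $\|\one_{[E_l']_l}\|_{L^{\vec v}}\sim Z2^{-lb/p_k}$.

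Give each unit cube $P$ of $E_l'\times F$ the coefficient $t_P:=2^{l(s-n_0)}$. Let $V$ be the quasi-norm of $\one_{[0,2^K)^{b-1}}$ in the last $b-1$ variables. Then
$$\Big\|\sum_Pt_P\one_P\Big\|_X\sim ZVK^{1/p_{k-1}}.$$
On the other hand, $\sum_Pt_P\omega_P^s\gs1$ on $[E_l']_l\times[F]_l$ for every $l$. By \eqref{sec}, the disjoint sets $[F]_l\setminus[F]_{l-1}$ have sections of measure at least $2^{lb-1}$. Hence
$$\Big\|\sum_Pt_P\omega_P^s\Big\|_{WX}\gs ZVK^{1/p_k}.$$
Since $p_k<p_{k-1}$ and $K$ is arbitrary, \eqref{W} fails.
\end{proof}

\begin{remark}
In general, the range in Theorem \ref{t:mix}(ii) extends well below $p_-=n/(n+\gamma)$, the exponent treated as critical in \cite{Z}. At that exponent, however, boundedness can fail. An example is $n=3$ and $\vec p=(p,1,p)$, with $p=3/(3+\gamma)$ and $\gamma\in(0,1)$. So the endpoint case of \cite[Theorem 7.37]{Z} requires a restriction. Its proof, through \cite[Proposition 7.33]{Z}, uses the boundedness of $\cm$ on $(L^{\vec r})'$ for every $\vec r\in[1,\infty)^n$. This can fail when an infinite exponent follows a finite one; see \cite{Hu} for a related counterexample.
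\end{remark}

\end{document}
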